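\documentclass{amsart}
\usepackage{amssymb}

\def\C{\mathbb C}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\F{\mathcal F}
\def\J{\mathcal J}
\def\bQ{\mathbf Q}
\def\bR{\mathbf R}
\def\Sch{\mathfrak S}
\def\fu{\mathfrak u}
\def\eps{\varepsilon}
\def\init{\operatorname{in}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Cell transfer and Schubert positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We lift the cell transfer theorem of Lam and Pylyavskyy to an inequality between algebraic cycles, of which their monomial-positivity is a degeneration. It follows that for every finite poset, cell transfer is Schubert-positive in the equivariant cohomology of a Kac--Moody flag variety. For Young diagrams we obtain Schubert-positivity for differences of products of flagged skew Schur polynomials. The case of a constant flag is the Schur-positivity theorem of Lam, Postnikov and Pylyavskyy.
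\end{abstract}
\maketitle

\section{Introduction}

A product of two skew Schur functions grows when the two shapes are uncrossed. Lam and Pylyavskyy~\cite{LP} found that this is a fact about posets. They attach a tableau generating function $K_Q$ to each finite convex subposet $Q$ of a $\T$-labelled poset, and their \emph{cell transfer theorem} states that
\begin{equation}\label{eq:K}
K_{Q\wedge R}K_{Q\vee R}-K_QK_R
\end{equation}
is monomial-positive. For $(P,\omega)$-partitions, (\ref{eq:K}) is positive in fundamental quasisymmetric functions~\cite{LP2}; see also~\cite{CP}. For Young diagrams it is Schur-positive~\cite{LPP}. The last result has been extended to further pairs of shapes~\cite{Spe,LN}, to four functions theorems~\cite{CCPS,Liu}, to $K$-theory~\cite{GKLX}, and to key-positivity for certain flagged shapes~\cite{PS}. The final section of~\cite{LP} asks what should replace Schur-positivity for other posets, and notes that the functions attached to order ideals may not span a large enough space.

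Our aim is to give an answer for every finite poset. We colour the cells of $P$ by simple reflections of a Kac--Moody group. Any poset can be coloured with distinct colours, and a Young diagram can also be coloured by diagonals. A convex subposet $Q$ then determines a Schubert class $\sigma_Q$, whose restrictions to torus fixed points are tableau generating functions. We prove that
\begin{equation}\label{eq:sigma}
\sigma_{Q\wedge R}\,\sigma_{Q\vee R}-\sigma_Q\,\sigma_R
\end{equation}
is a combination of Schubert classes whose coefficients are polynomials in the simple roots with non-negative coefficients (Theorem~\ref{thm:schubert}).

Behind this is our main result, the \emph{geometric cell transfer theorem} (Theorem~\ref{thm:main}). It represents the two products in (\ref{eq:sigma}) by cycles, one of which contains the other. Taking cohomology classes gives Schubert-positivity. Taking a Gr\"obner degeneration gives the theorem of~\cite{LP} for all $\T$-labellings (Corollary~\ref{cor:LP}). In type $A$ we find that cell transfer for skew Schur polynomials flagged along diagonals is positive in Schubert polynomials (Theorem~\ref{thm:flag}). This contains the theorem of~\cite{LPP}, and for these flags it implies key-positivity. Section~\ref{sec:final} describes the colourings that we do not reach.

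Several ingredients are borrowed. Our colourings are a class of Stembridge's minuscule heaps~\cite{Ste}. The cycles come from letting two points collide, as in the fusion of Mirkovi\'c--Vilonen cycles~\cite{BKK}; the closest geometric work on cell transfer that we know of is~\cite{GKLX}. The degeneration to subword complexes is Knutson's~\cite{Knu}. The components in Lemma~\ref{lem:length} generalize the closed loops of Temperley--Lieb immanants~\cite{RS}. The passage from effective cycles to structure constants follows ideas of~\cite{KN,Gra,And}.

\section{Posets and Schubert Classes}

Let $P$ be a finite poset, whose elements we call cells. A convex subposet is a difference $I/J$ of order ideals $J\subset I$. For $Q=I/J$ and $R=I'/J'$ put
\[
Q\wedge R=(I\cap I')/(J\cap J'),\qquad Q\vee R=(I\cup I')/(J\cup J').
\]
We allow any presentations of $Q$ and $R$. The operations of~\cite{LP} arise when $I$ is the ideal generated by $Q$ and $J'$ is the complement of the filter generated by $R$.

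Fix a symmetrizable generalized Cartan matrix $(a_{rs})_{r,s\in S}$. We identify $S$ with the simple reflections of the Weyl group $W$, so that $r(\alpha_s)=\alpha_s-a_{rs}\alpha_r$. Call $r$ and $s$ \emph{adjacent} if $a_{rs}<0$.

\begin{definition}
A \emph{Cartan colouring} of $P$ is a map $\kappa:P\to S$ with the following properties.
\begin{enumerate}
\item[(C1)] If $c\lessdot d$ then $\kappa(c)$ and $\kappa(d)$ are adjacent. Cells with equal or adjacent colours are comparable.
\item[(C2)] If $c<d$ are consecutive cells of colour $s$, then each colour $r\in\kappa(P)$ adjacent to $s$ occurs exactly once between $c$ and $d$, and the sum of $a_{rs}$ over these $r$ is $-2$.
\item[(C3)] Each connected component of the adjacency graph on $\kappa(P)$ contains a colour that is used only once.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:all}
Let $P$ be arbitrary. Take $S\supset P$, and any Cartan matrix for which covering pairs are adjacent and incomparable pairs are not. The inclusion $P\to S$ is a Cartan colouring.
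\end{example}

\begin{example}\label{ex:young}
A rectangle in $\N^2$ has the Cartan colouring $\kappa(i,j)=k+i-j$ in type $A$, for large $k$. A shifted staircase has the Cartan colouring $\kappa(i,j)=j-i$ in type $C$, where $a_{10}=-2$.
\end{example}

From now on $P$ carries a Cartan colouring. A \emph{word} of a convex subposet $Q$ is the sequence of colours along a linear extension of $Q$. For a reduced word $s_1\cdots s_\ell$ we write $\beta_j=s_1\cdots s_{j-1}(\alpha_{s_j})$.

\begin{lemma}\label{lem:words}
The words of $Q$ are exactly the reduced words of an element $w_Q\in W$. For any one of them there is a linear functional $h$ on the root lattice with $h(\beta_j)=1$ for all $j$.
\end{lemma}

\begin{proof}
By (C1) and convexity the words of $Q$ form one commutation class. By (C2) none has a factor $ss$, and a factor $srs$ forces $a_{rs}=-2$. A factor $srsr$ then forces $a_{rs}a_{sr}=4$, so that $rs$ has infinite order. Hence no braid move other than a commutation applies, and Tits' solution of the word problem gives the first claim.

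Put $h(\alpha_s)=1+\sum a_{s_is}$, summed over the positions $i$ before the first $s$, and let $h_j=h\circ s_1\cdots s_j$. If $h_{j-1}(\alpha_{s_j})=1$, then $h_j(\alpha_s)=h_{j-1}(\alpha_s)-a_{s_js}$ for all $s$. Inductively, the value at $\alpha_s$ reaches $1$ just before the first $s$, drops to $-1$, and by (C2) returns to $1$ just before the next $s$. Thus $h(\beta_j)=h_{j-1}(\alpha_{s_j})=1$.
\end{proof}

Let $\bQ=(Q_1,Q_2)$ be a pair of convex subposets. A \emph{shuffle} of $\bQ$ is an interleaving of a word of $Q_1$ with a word of $Q_2$. Write $\bQ\preceq\bR$ if every shuffle of $\bQ$ is a shuffle of $\bR$. Multiplicities play no role in this definition.

\begin{lemma}\label{lem:uncross}
We have $(Q,R)\preceq(Q\wedge R,Q\vee R)$.
\end{lemma}

\begin{proof}
The positions in a shuffle give increasing functions on $Q=I/J$ and $R=I'/J'$. Extend the first by $0$ on $J$ and by $\infty$ outside $I$, and the second likewise. Their pointwise maxim and minimum are weakly increasing, and are finite and nonzero exactly on $Q\wedge R$ and $Q\vee R$ respectively. Together they use every position once.
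\end{proof}

We refer to~\cite{Kum} for flag varieties. Let $G$ be the complex Kac--Moody group, with torus $T$ and opposite Borel subgroups $B=TU$ and $B^-=TU^-$. Let $Y_w=BwB/B$ be a Schubert cell and $X_w$ its closure. Put $X^u=\bigcup_{v\ge u}B^-vB/B$, and give $Y_w^u=Y_w\cap X^u$ the reduced structure. We use three standard facts.
\begin{enumerate}
\item[(a)] $Y_w^u$ is empty unless $u\le w$. In that case it is irreducible and normal, of codimension $\ell(u)$ in $Y_w$, and $Y_w\cap B^-uB/B$ is dense in it~\cite{Kum2}.
\item[(b)] For $v\le w$ let $U_v=U\cap vU^-v^{-1}$. The factorization $vU^-v^{-1}=(U^-\cap vU^-v^{-1})U_v$ gives a $T$-equivariant retraction $\rho_v$ of the open set $X_w\cap vU^-B/B$ onto $Y_v$. It is a morphism, and $\rho_v(x)\in B^-x$.
\item[(c)] The Schubert classes $\sigma_u\in H_T^*(G/B)$ are dual to the classes $[X_w]$. The class $\sigma_u$ lifts to cohomology with supports in $X^u$, and the lift restricts on $Y_w$ to the class of $Y_w^u$.
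\end{enumerate}
We abbreviate $\sigma_{w_Q}$ to $\sigma_Q$, and similarly write $X^Q$ and $Y_w^Q$.

Fix $w\in W$ and a reduced word $s_1\cdots s_\ell$ for it. Let $x_s(z)$ and $\dot s$ be the images of $\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ in the rank one subgroup $G_s$. We identify $Y=Y_w$ with $\C^\ell$ by
\[
(z_1,\dots,z_\ell)\longmapsto x_{s_1}(z_1)\dot s_1\cdots x_{s_\ell}(z_\ell)\dot s_\ell B.
\]
The torus acts on $\C^\ell$ with weights $\beta_1,\dots,\beta_\ell$. Let $I_u$ be the ideal of $Y^u$, and let $\F(u)$ be the set of $F\subset[\ell]$ whose letters form a reduced word for $u$. Billey's formula~\cite{Bil,Kum} reads $\sigma_u|_w=\sum_{F\in\F(u)}\prod_{j\in F}\beta_j$. The elements of $\F(w_Q)$ correspond to the increasing, colour-preserving maps $Q\to[\ell]$, so $\sigma_Q|_w$ is a generating function for tableaux of shape $Q$.

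The next result is due to Knutson~\cite{Knu}. We give a proof in our setting.

\begin{proposition}\label{prop:init}
For the lexicographic order with $z_1>\dots>z_\ell$,
\[
\init I_u=\bigcap_{F\in\F(u)}(z_j\mid j\in F).
\]
\end{proposition}

\begin{proof}
Denote the right side by $J_u$. We may assume $u\le w$, and we use induction on $\ell$, the case $\ell=0$ being trivial. Write $s=s_1$, $z=z_1$ and $Y=\C\times Y'$, where primes refer to $sw$. If $su>u$ then $X^u$ is $G_s$-stable, so $Y^u=\C\times Y'^u$. No reduced word for $u$ starts with $s$, and the claim follows.

Let $su<u$. Then $J_u=J'_{su}+zJ'_u$, and $Y^u\subset\C\times V$ with $V=Y'^{su}$. For $y\in B^-suB/B$, the Bruhat decomposition shows that the $g\in G_s$ with $gy\in X^u$ form one nontrivial coset of $G_s\cap B^-$. Such a coset contains exactly one element $x_s(z)\dot s$. Hence $Y^u\to V$ is birational. For $z\ne0$ we have $x_s(z)\dot s\in B^-x_s(-1/z)$, so
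\begin{equation}\label{eq:graph}
(z,y)\in Y^u\iff x_s(-1/z)y\in Y'^u.
\end{equation}

Let $f\in I'_u$ and expand $f(x_s(-1/z)y)=f+f_1/z+\dots+f_k/z^k$. By (\ref{eq:graph}), $z^{k+1}f+z^kf_1+\dots+zf_k$ vanishes on $Y^u$. Multiplying by $f^k$ shows that the function $zf$ on $Y^u$ is integral over $\C[V]$. Since $V$ is normal, $zf-g\in I_u$ for some $g\in\C[Y']$. As $I'_{su}\subset I_u$, we get $J_u\subset\init I_u$.

Conversely, suppose an element of $I_u$ has leading part $z^kf$ as a polynomial in $z$. If $k=0$ then $f\in I'_{su}$. If $k>0$, evaluate at $(z,x_s(1/z)y)$ with $y\in Y'^u$ and let $z\to\infty$. This gives $f\in I'_u$.
\end{proof}

We need two cases of the proposition. Call a pair $(v,\Sigma)$ a \emph{test} if either
\begin{itemize}
\item $v=s\in S$ and $\Sigma=\{j\mid s_j=s\}$; or
\item $v=rs$ with $r,s$ adjacent, and $\Sigma=\{j\le p\mid s_j=r\}\cup\{j>p\mid s_j=s\}$ for some $0\le p\le\ell$.
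\end{itemize}
For these $v$, the ideal $\init I_v$ is generated by the monomials $z^\Sigma=\prod_{j\in\Sigma}z_j$. Let $d_s(Q)$ be the number of cells of colour $s$ in $Q$. Cut a word of $Q$ in two, count the letters $r$ in the first part and $s$ in the second, and let $d_{rs}(Q)$ be the least possible total.

\begin{lemma}\label{lem:order}
For $v=s$ or $v=rs$ as above, every $f\in I_v$ vanishes to order at least $d_v(Q)$ at every point of $Y^Q$.
\end{lemma}

\begin{proof}
Let $u=w_Q\le w$. The ideal of $Y_u^v$ in $Y_u$ is $T$-stable, hence homogeneous by Lemma~\ref{lem:words}. Its least degree is that of its initial ideal, namely $d_v(Q)$.

Let $x\in X_w\cap B^-uB/B$, so that $\rho_u(x)$ is the origin $uB$ of $Y_u$. The map $U_u\to Y_u$, $g\mapsto\rho_u(gx)$, has invertible differential at $g=1$ when $x=uB$. This condition on $x$ is open and $T$-stable, and $uB\in\overline{Tx}$, so it holds for all $x$. Thus $\rho_u|_Y$ is smooth at each $x\in Y\cap B^-uB/B$. Near such a point, $I_v$ is therefore generated by the pullback of the ideal of $Y_u^v$. This proves the bound on a dense subset of $Y^u$, and hence on all of it.
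\end{proof}

\section{The Geometric Cell Transfer Theorem}

Let $\bQ=(Q_1,Q_2)$ have $n=|Q_1|+|Q_2|\ge1$ cells, and put $d_v(\bQ)=d_v(Q_1)+d_v(Q_2)$. Let $\mathcal C(\bQ)$ be the closure in $Y\times Y\times\C$ of
\[
\{(y,\theta,\eps)\mid \eps\ne0,\ y\in Y^{Q_1},\ y+\eps\theta\in Y^{Q_2}\}.
\]

\begin{definition}
The \emph{collision scheme} $C_w(\bQ)$ is the fibre of $\mathcal C(\bQ)$ at $\eps=0$. It is empty or of pure codimension $n$ in $Y\times Y$, which we view as the tangent bundle of $Y$.
\end{definition}

We write $[Z]$ for the cycle of a scheme $Z$ of pure dimension, and compare cycles coefficient by coefficient.

Let $\J$ be the vector space of polynomial curves $\gamma(t)=(\gamma_1(t),\dots,\gamma_\ell(t))$ in $Y$ of degree at most $n$. Pull $\mathcal C(\bQ)$ back along the smooth map
\[
(\gamma,\eps)\longmapsto\bigl(\gamma(0),(\gamma(\eps)-\gamma(0))/\eps,\eps\bigr).
\]
We obtain the closure of the family of curves with $\gamma(0)\in Y^{Q_1}$ and $\gamma(\eps)\in Y^{Q_2}$, $\eps\neq0$. Its special fibre $D(\bQ)\subset\J$ is the product of $C_w(\bQ)$ with an affine space.

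For each test $(v,\Sigma)$ choose $f\in I_v$ with initial term $z^\Sigma$. By Lemma~\ref{lem:order}, the remainder of $f(\gamma(t))$ on division by $t^{d_v(Q_1)}(t-\eps)^{d_v(Q_2)}$ vanishes on the family. So the scheme $D(\bQ)$ satisfies the equations
\begin{equation}\label{eq:jet}
f(\gamma(t))\equiv0\pmod{t^{d_v(\bQ)}}.
\end{equation}

Let $\tau\in\C^*$ act on $Y$ and $\J$ by scaling $z_j$ by $\tau^{k_j}$. We take $k_1\gg\dots\gg k_\ell>0$, so that these weights select the lexicographic initial terms of the chosen $f$ and of Gr\"obner bases of all $I_u$. For $Z\subset\J$ of pure dimension, let $\lim Z$ be the flat limit of $\tau Z$ as $\tau\to0$. The rule $[Z]\mapsto[\lim Z]$ is well defined and additive on cycles. It kills no nonzero effective cycle, because the action contracts $\J$ to the origin. If $Z$ satisfies (\ref{eq:jet}) then $\lim Z$ satisfies
\begin{equation}\label{eq:mono}
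\prod_{j\in\Sigma}\gamma_j(t)\equiv0\pmod{t^{d_v(\bQ)}}\qquad\text{for all tests }(v,\Sigma).
\end{equation}

For $m\in\N^\ell$ with sum $n$, let $L_m\subset\J$ be the subspace on which $t^{m_j}$ divides $\gamma_j$ for all $j$. Let $N_\bQ(m)$ be the number of pairs $(F_1,F_2)\in\F(w_{Q_1})\times\F(w_{Q_2})$ whose indicator vectors add up to $m$.

\begin{lemma}\label{lem:limit}
We have $[\lim D(\bQ)]=\sum_mN_\bQ(m)[L_m]$.
\end{lemma}

\begin{proof}
We may assume $w_{Q_1},w_{Q_2}\le w$. Let $\mathcal V\subset\J\times\C^2$ be the closure of
\[
\{(\gamma,\eps,\tau)\mid\eps\tau\ne0,\ \gamma(0)\in\tau Y^{Q_1},\ \gamma(\eps)\in\tau Y^{Q_2}\}.
\]
The same remainders, rescaled by $\tau$, show that the fibre of $\mathcal V$ over $(0,0)$ satisfies (\ref{eq:mono}). By the tests with $v\in S$, this fibre lies in $\bigcup_mL_m$. So the divisors $\eps=0$ and $\tau=0$ meet in codimension two in $\mathcal V$. Intersecting with them in either order therefore gives the same cycle~\cite[Theorem 2.4]{Ful}.

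Taking $\eps$ first gives $[\lim D(\bQ)]$. Taking $\tau$ first gives, by Proposition~\ref{prop:init}, one component of multiplicity one for each pair $(F_1,F_2)$. It is the family of subspaces given by $\gamma_j(0)=0$ for $j\in F_1$ and $\gamma_j(\eps)=0$ for $j\in F_2$. Its limit at $\eps=0$ is the corresponding $L_m$.
\end{proof}

The key point is that the few equations (\ref{eq:mono}) already account for these multiplicities.

\begin{lemma}\label{lem:length}
Suppose $N_\bQ(m)>0$. If a scheme $Z\subset\J$ satisfies \textup{(\ref{eq:mono})} and has $L_m$ as an irreducible component, then the multiplicity of $L_m$ in $Z$ is at most $N_\bQ(m)$.
\end{lemma}

\begin{proof}
Let $(A,\mathfrak m)$ be the Artinian local ring of $Z$ along $L_m$. By Weierstrass preparation in $A[[t]]$, each $\gamma_j$ is a unit times a monic polynomial $\pi_j$ of degree $m_j$. The lower coefficients of the $\pi_j$ generate $\mathfrak m$. Put $e_j=t^{-m_j}\pi_j$, an element of the group $1+t^{-1}\mathfrak m[t^{-1}]$. Then (\ref{eq:mono}) gives
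\begin{equation}\label{eq:tight}
\prod_{j\in\Sigma}e_j=1\qquad\text{whenever }\sum_{j\in\Sigma}m_j=d_v(\bQ).
\end{equation}
Fix a pair $(F_1,F_2)$ counted by $N_\bQ(m)$. We will find $c$ such that $\mathfrak m$ is generated by $c$ elements of square zero and $N_\bQ(m)\ge2^c$. This suffices, since $A$ then has length at most $2^c$.

A \emph{channel} is a function $\chi$ on $S$ of one of two kinds: $1_r-1_s$ for adjacent colours $r,s\in\kappa(P)$, or $1_s$ for a colour used once in $P$. Given a channel, write $\chi_j=\chi(s_j)$, and call $j$ \emph{active} if $m_j\chi_j\ne0$. By (C3), each $j$ with $m_j>0$ is active in some channel. For $a=1,2$ and $0\le p\le\ell$ put
\[
g_a(p)=\sum_{j\in F_a,\ j\le p}\chi_j .
\]
Adjacent colours alternate in a word of $Q_a$, so $g_a$ takes at most two values. Call $p$ \emph{level} if $g_1(p)$ and $g_2(p)$ are both minimal or both maximal, and \emph{mixed} otherwise. We claim that
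\begin{equation}\label{eq:level}
\prod_{j\le p}e_j^{\chi_j}=1\qquad\text{if $p$ is level or $p\in\{0,\ell\}$.}
\end{equation}
Indeed, (\ref{eq:tight}) gives $\prod_{s_j=s}e_j=1$ for every $s$. This settles $p=\ell$ and the channels $1_s$. Let $\chi=1_r-1_s$. If both $g_a(p)$ are minimal, then (\ref{eq:tight}) applies to the test for $rs$ cut at $p$, and we divide by $\prod_{s_j=s}e_j$. If both are maximal we use $sr$ instead.

If $g_1$ or $g_2$ is constant, then every $p$ is level, so $e_j=1$ for all active $j$. Call these $j$ \emph{anchored}. Now suppose neither is constant. If $j$ is active and $m_j=2$, then $j-1$ and $j$ are both level, so $e_j=1$. If $j$ is active and $m_j=1$, then exactly one of $j-1$ and $j$ is mixed, so $j$ opens or closes a maximal interval of mixed times. If that interval contains $0$ or $\ell$, then $e_j=1$ by (\ref{eq:level}), and again we call $j$ anchored. Each remaining interval is opened and closed by consecutive active positions $i<j$, which we call \emph{linked}. They satisfy $e_i^{\chi_i}e_j^{\chi_j}=1$. Writing $e_j=1-y_j/t$ when $m_j=1$, this says
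\[
y_i=y_j\quad\text{if }s_i\ne s_j,\qquad\qquad y_i=-y_j\ \text{ and }\ y_i^2=0\quad\text{if }s_i=s_j .
\]

Form the graph on $\{j\mid m_j=1\}$ whose edges are the links from all channels. Call a component \emph{free} if none of its positions is anchored in any channel, and let $c$ be the number of free components. The $y_j$ agree up to sign on each component, and vanish unless it is free. So $\mathfrak m$ is generated by one $y_j$ from each free component. A position in a free component is linked in every channel in which it is active. If all links in the component joined different letters, its set of letters would be closed under adjacency in $\kappa(P)$. By (C3) it would contain a colour $s$ used once, and the channel $1_s$ would link two equal letters. Thus some link joins equal letters, and our generators have square zero.

Finally, take any union of free components and exchange the roles of $F_1$ and $F_2$ on it, obtaining $(F_1',F_2')$. In each channel, $g_a$ changes only on the mixed intervals whose ends were exchanged, and there it takes its other value. In particular $g_a(\ell)$ is unchanged in every channel. By (C3), $F_a'$ and $F_a$ then use each letter equally often. For adjacent colours $r,s$, the new $g_a$ stays within the old set of values, so the subword on $r$ and $s$ is unchanged too. Two words with the same letters and the same subwords on all adjacent pairs differ by commutations. Hence $F_a'\in\F(w_{Q_a})$, and $N_\bQ(m)\ge2^c$.
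\end{proof}

\begin{theorem}[Geometric Cell Transfer Theorem]\label{thm:main}
If $\bQ\preceq\bR$, then $[C_w(\bQ)]\le[C_w(\bR)]$ for every $w\in W$. In particular,
\[
[C_w(Q\wedge R,Q\vee R)]-[C_w(Q,R)]
\]
is an effective cycle for all convex subposets $Q$ and $R$.
\end{theorem}

\begin{proof}
The number $d_{rs}(\bQ)$ is the least total obtained by cutting a shuffle of $\bQ$ in two. Hence $d_{rs}(\bQ)\ge d_{rs}(\bR)$, and clearly $d_s(\bQ)=d_s(\bR)$. So both $D(\bQ)$ and $D(\bR)$ satisfy the equations (\ref{eq:jet}) for $\bR$. The same is then true of their scheme-theoretic union $Z$, which has pure codimension $n$.

Next, $N_\bQ(m)>0$ if and only if the word $s_1^{m_1}\cdots s_\ell^{m_\ell}$ is a shuffle of $\bQ$. So $N_\bQ(m)>0$ implies $N_\bR(m)>0$. By Lemma~\ref{lem:limit}, the components of $\lim Z$ are therefore the $L_m$ with $N_\bR(m)>0$. Lemmas~\ref{lem:length} and~\ref{lem:limit}, applied to $\bR$, give
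\[
[\lim Z]\le\sum_mN_\bR(m)[L_m]=[\lim D(\bR)].
\]
The effective cycle $[Z]-[D(\bR)]$ thus has limit zero, and so it is zero. Hence $[D(\bQ)]\le[Z]=[D(\bR)]$. The last statement follows from Lemma~\ref{lem:uncross}.
\end{proof}

We now recover the main theorem of~\cite{LP}. There each covering relation $c\lessdot d$ carries a weakly increasing function $O(c,d)$. A tableau is a positive integer valued map $\phi$ with $\phi(c)\le O(c,d)(\phi(d))$, and $K_Q=\sum_\phi\prod_{c\in Q}x_{\phi(c)}$.

\begin{corollary}[Lam--Pylyavskyy]\label{cor:LP}
The difference \textup{(\ref{eq:K})} is monomial-positive for every labelling $O$.
\end{corollary}

\begin{proof}
We may assume that $P$ is finite and that entries are at most $k$. Order $\tilde P=P\times\{0,\dots,k\}$ by the relations $(c,a+1)<(c,a)$ and $(c,b)<(d,a)$, where in the latter $c\lessdot d$, $a\ge1$, and $b$ is the element of $\{0,\dots,k\}$ nearest to $O(c,d)(a)$. The map $\phi\mapsto\{(c,a)\mid\phi(c)\le a\}$ identifies tableaux on $Q$ with the order ideals of $\tilde Q=Q\times\{0,\dots,k\}$ that contain every $(c,k)$ and no $(c,0)$.

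Colour $\tilde P$ as in Example~\ref{ex:all}, with $S=\tilde P\cup\{*\}$. Use the entry $-2$ for comparable pairs and for pairs involving $*$. If $\mathbf c$ is a word of $\tilde P$, then $\mathbf c*\mathbf c$ is reduced. For this word, the elements of $\F(w_{\tilde Q})$ correspond to the order ideals of $\tilde Q$, namely the sets of cells placed before $*$. The vector $m$ records whether a pair of ideals is a pair of tableaux, and if so its weight. Theorem~\ref{thm:main} and Lemma~\ref{lem:limit} give the required inequality for each $m$.
\end{proof}

\section{Schubert Positivity}

Write $\sigma_{Q_1}\sigma_{Q_2}=\sum_wc_\bQ^w\,\sigma_w$, where $c_\bQ^w\in H_T^*(\mathrm{pt})$.

\begin{theorem}\label{thm:schubert}
If $\bQ\preceq\bR$, then $c_\bR^w-c_\bQ^w$ is a polynomial in the simple roots with non-negative integer coefficients, for every $w\in W$. In particular this holds for the coefficients of \textup{(\ref{eq:sigma})}.
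\end{theorem}

\begin{proof}
The group $U$ acts on $X_w$ through a finite-dimensional unipotent quotient, whose Lie algebra $\fu$ has positive roots as its $T$-weights. Put $M=\fu\times X_w$ and
\[
E=\{(\xi,x)\in M\mid x\in X^{Q_1},\ \exp(\xi)x\in X^{Q_2}\}.
\]
Since $U$ is transitive on each cell, the map $(\xi,x)\mapsto(x,\exp(\xi)x)$ from $\fu\times Y_v$ to $Y_v\times Y_v$ is smooth. So $E$ has codimension $n$ over each cell that it meets. The components of codimension $n$ in $M$ are therefore those that meet $\fu\times Y$. Let $[E]$ be their sum. The maps $(\xi,x)\mapsto x$ and $(\xi,x)\mapsto\exp(\xi)x$ are equivariantly homotopic. By (c), the class $\sigma_{Q_1}\sigma_{Q_2}\cap[M]$ is thus supported on $E$, and restricting to $\fu\times Y$ shows that it equals $[E]$ in equivariant Borel--Moore homology.

Define $\Phi:\fu\times Y\times\C\to Y\times Y\times\C$ by
\[
\Phi(\xi,y,\eps)=\bigl(y,(\exp(\eps\xi)y-y)/\eps,\eps\bigr).
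\]
At $\eps=0$ this is the infinitesimal action $\Phi_0(\xi,y)=(y,\xi y)$. By transitivity $\Phi$ is smooth on each fibre, hence smooth. Let $\mathcal E$ be the closure of $\Phi^{-1}\mathcal C(\bQ)$ in $M\times\C$. It is $T$-stable and flat over $\C$, and its fibre at $1$ has cycle $[E]$. Its fibre $\mathcal E_0$ at $0$ has the same class, has pure codimension $n$, and agrees with $\Phi_0^{-1}C_w(\bQ)$ over $Y$.

We check that $\mathcal E_0$ has no component over the boundary. Let $(\xi,x)\in\mathcal E_0$ with $x\in Y_v$ and $v<w$. Then $(\xi,x,0)$ is a limit of points $(\xi',x',\eps)$ with $\eps\ne0$, $x'\in X^{Q_1}$ and $\exp(\eps\xi')x'\in X^{Q_2}$. By (b), the points $\rho_v(x')$ and $\rho_v(\exp(\eps\xi')x')$ lie in $Y_v^{Q_1}$ and $Y_v^{Q_2}$. Their difference divided by $\eps$ is a regular function near $(\xi,x,0)$. Its value there is $\xi x$, because $\rho_v$ is the identity on $Y_v$. Hence $(x,\xi x)\in C_v(\bQ)$. This condition has codimension $n$ in $\fu\times Y_v$, and so codimension greater than $n$ in $M$.

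Thus $\sigma_{Q_1}\sigma_{Q_2}\cap[M]$ is the class of the closure of $\Phi_0^*[C_w(\bQ)]$, and likewise for $\bR$. By Theorem~\ref{thm:main}, $(\sigma_{R_1}\sigma_{R_2}-\sigma_{Q_1}\sigma_{Q_2})\cap[M]$ is the class of an effective $T$-stable cycle. Pushing forward along the proper map $M\to\fu$, we find that the same holds for $(c_\bR^w-c_\bQ^w)\cap[\fu]$. Every $T$-stable subvariety of $\fu$ degenerates equivariantly to a sum of coordinate subspaces, and the class of each of these is a product of positive roots.
\end{proof}

By Example~\ref{ex:all}, Theorem~\ref{thm:schubert} applies to every finite poset. In ordinary cohomology it says that (\ref{eq:sigma}) is a non-negative integer combination of Schubert classes.

\begin{example}
Let $P$ consist of a cell $s$ covered by cells $a$ and $b$, coloured as in Example~\ref{ex:all}. Billey's formula gives
\[
\sigma_{sab}\,\sigma_s-\sigma_{sa}\,\sigma_{sb}=\sigma_{sabs}.
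\]
The right side is not attached to a subposet of $P$. The Weyl group supplies the functions that the order ideals lack.
\end{example}

\section{Flagged Schur Functions}

Let $b:\Z\to\N$ satisfy $b(d+1)-b(d)\in\{0,1\}$ for all $d$. For a skew shape $Q$, let $s_Q^b$ be the generating polynomial of the semistandard tableaux of shape $Q$ whose entry in row $i$ and column $j$ is at most $b(i-j)$. A polynomial is \emph{Schubert-positive} if it is a non-negative combination of Schubert polynomials $\Sch_w$. For partitions, $\wedge$ and $\vee$ denote the coordinatewise minimum and maximum.

\begin{theorem}\label{thm:flag}
For all skew shapes $\lambda/\mu$ and $\nu/\rho$, the polynomial
\[
s^b_{(\lambda\wedge\nu)/(\mu\wedge\rho)}\;s^b_{(\lambda\vee\nu)/(\mu\vee\rho)}-s^b_{\lambda/\mu}\;s^b_{\nu/\rho}
\]
is Schubert-positive.
\end{theorem}

\begin{proof}
Colour a rectangle containing $\lambda$ and $\nu$ as in Example~\ref{ex:young}. By~\cite{BJS}, $\Sch_w$ is the sum of $x_{i_1}\cdots x_{i_\ell}$ over the reduced words $a_1\cdots a_\ell$ of $w$ and the sequences $i_1\le\dots\le i_\ell$ such that $i_j\le a_j$, and $i_j<i_{j+1}$ whenever $a_j<a_{j+1}$. For $w=w_Q$ these data are the semistandard tableaux of shape $Q$ with entry at most $k+i-j$ in the cell $(i,j)$. Theorem~\ref{thm:schubert}, applied to $SL_N$ for large $N$, shows that
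\[
\Sch_{w_{Q\wedge R}}\Sch_{w_{Q\vee R}}-\Sch_{w_Q}\Sch_{w_R}
\]
is Schubert-positive.

Since $k$ is large, there is a set $H$ of positive integers with $|H\cap[k+d]|=b(d)$ for every diagonal $d$ of the rectangle. Set $x_a=0$ for $a\notin H$ and renumber the other variables. This sends $\Sch_{w_Q}$ to $s_Q^b$. By a theorem of Bergeron and Sottile~\cite{BS}, setting a variable to zero and renumbering preserves Schubert-positivity.
\end{proof}

If $b$ is the constant $N$, then $s_Q^b=s_Q(x_1,\dots,x_N)$. A symmetric polynomial is Schubert-positive exactly when it is Schur-positive, so we recover the main theorem of~\cite{LPP}.

\begin{example}
Let $b(-1)=1$, $b(0)=2$ and $b(1)=3$. Then
\[
s^b_{21}s^b_1-s^b_2s^b_{11}=x_1^2(x_2+x_3)(x_1+x_2)-x_1^2(x_1x_2+x_1x_3+x_2x_3)=x_1^2x_2^2=\Sch_{3412}.
\]
\end{example}

\section{Final Remarks}\label{sec:final}

Theorem~\ref{thm:schubert} places no restriction on the poset, but it does restrict the way colours repeat. One would like to have it for the heap of every fully commutative element, and we have neither proved nor disproved this. Condition (C3) excludes cylindric shapes in which every affine type $A$ colour repeats. Condition (C2) excludes repeated colours at a branch node, as in types $D$ and $E$. In both cases our proof of Lemma~\ref{lem:length} breaks down.

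Condition (C2) cannot simply be dropped. In type $A$, take the heap of the reduced word $24123$, which satisfies (C1) and (C3). Let $Q$ and $R$ be its filters with words $2123$ and $4123$. Then $Q\wedge R$ is the whole heap and $Q\vee R$ has the word $123$. The four permutations have $3$, $3$, $11$ and $1$ reduced words respectively. Add $8$ to every letter. The coefficient of $x_1\cdots x_8$ in the difference of products of Schubert polynomials is then
\[
\binom83\cdot11\cdot1-\binom84\cdot3\cdot3=-14,
\]
so this difference is not even monomial-positive.

\end{document}
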